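\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}
\def\ev#1{\left\langle #1\right\rangle}
\def\E{\mathbb{E}}

\begin{document}

\title{Fluctuation scaling of random walks on complex networks with repeated visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard deviation of a node's activity often scales with its mean as $\sigma_i\propto\ev{f_i}^\alpha$. For random walkers whose impact grows as the power $\mu$ of the degree, the accepted exponent is $(1+2\mu)/(2+2\mu)$ on any network. This neglects the returns of the walkers. Including them exactly, we obtain $\alpha=1-\rho/(2+2\mu)$, where $\rho$ describes the decay of an effective resistance with the degree. The accepted value is correct on expanders. We prove that it fails on every scale free small world with few loops: below a crossover degree, $\alpha=1$ up to logarithms, for any impact and without external drive. On preferential attachment trees with any degree exponent $\gamma>2$ we find the asymptotic variance, including its amplitude, on both sides of the crossover.
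\end{abstract}

\maketitle

Most large transport systems are networks, and the load on their nodes changes from one observation to the next. These changes determine the spare capacity that a router or a junction needs. They also carry information about the dynamics when the individual carriers cannot be followed. To use this information, one has to know how much of the noise comes from the carriers, how much from the environment, and how much from the wiring.

Let $f_i$ be the \emph{activity} of node $i$ in a fixed time window and $\sigma_i$ its standard deviation. Many systems obey Taylor's law, or fluctuation scaling \cite{review},
\begin{equation}
\sigma_i\propto\ev{f_i}^{\alpha}.
\end{equation}
Menezes and Barab\'asi associated $\alpha=1/2$ with internal dynamics and $\alpha=1$ with an external drive \cite{mb}. Eisler and Kert\'esz \cite{ek} obtained further values from a model in which a visit to a node of degree $k$ has an \emph{impact} proportional to $k^\mu$. For simple random walks their result, stated for arbitrary networks, is
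\begin{equation}
\alpha=\frac{1+2\mu}{2+2\mu}.
\label{eq:ek}
\end{equation}

Later work described the crossover to the driven regime by a flux-fluctuation law \cite{meloni,zhou} and added a correction for small systems \cite{huang}. In these theories, as in \eqref{eq:ek}, a fixed population produces visit counts whose variance is of the order of their mean. Other exponents have been reported for queues, navigation rules and heterogeneous networks \cite{other}, and on lattices they were attributed to returns of the walkers \cite{lattice}.

Returns have also been studied in their own right. Noh and Kim \cite{nohkim} inferred from a scaling ansatz and numerical data that on preferential attachment trees the return probability decays as $t^{-1}$ at peripheral nodes and as $t^{-(\gamma-2)/(\gamma-1)}$ at the largest hub. Hwang, Lee and Kahng \cite{hlk} described a degree dependent crossover between two such laws, using scaling arguments and renormalization of hierarchical networks. First passage times are known to depend only weakly on the degree of the target on trees, and more generally under compact exploration \cite{hlk,baronchelli,tejedor}.

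In this paper we solve the impact model with all returns included. We first replace \eqref{eq:ek} by a formula for general networks, Eq.~\eqref{eq:alpha}. We then prove a bound, Eq.~\eqref{eq:loops}, which shows that \eqref{eq:ek} and the flux-fluctuation law fail whenever loops are scarce. Finally we derive the asymptotic variance on preferential attachment trees, Eqs.~\eqref{eq:small} and \eqref{eq:hub}. The exponents there agree with Refs.~\cite{nohkim,hlk}. The proofs, the amplitudes and the consequences for $\alpha$ are, to our knowledge, new.

Consider a connected network of $N$ nodes and $E$ links, with degrees $k_i$. A walker follows a randomly chosen link at each step. Its transition matrix is $P$ and its stationary distribution is $\pi_i=k_i/2E$. On each day, $W$ independent stationary walkers are observed for $T$ steps. If $N_i$ is their total number of visits to $i$, then $f_i=V_iN_i$, where $V_i\propto k_i^\mu$ and $\mu>-1$. Brackets $\ev{\cdot}$ denote averages over the walkers on a fixed network. We write $a\asymp b$ if $a/b$ stays between two positive constants.

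The mean count is $\ev{N_i}=WT\pi_i$. Summing the covariances of one walker at different times gives $\sigma_i^2=V_i^2\ev{N_i}F_i$, with the Fano factor
\begin{equation}
F_i=\sum_{|s|<T}\Big(1-\frac{|s|}{T}\Big)\big[(P^{|s|})_{ii}-\pi_i\big].
\label{eq:fano}
\end{equation}
This standard identity \cite{af} shows what \eqref{eq:ek} assumes: the sum must not depend on the degree. By reversibility, $(P^s)_{ii}-\pi_i=\sum_l w_lx_l^s$, where $-1\le x_l<1$, $w_l\ge0$ and $\sum_lw_l=1-\pi_i$.

To evaluate $F_i$ we use the electrical analogy \cite{ds}. Let each link be a unit resistor, and join each node $j$ to the ground by a conductance $\lambda k_j$. A potential $\psi$ dissipates the power
\begin{equation}
\mathcal E(\psi)=\sum_{\text{links }jj'}(\psi_j-\psi_{j'})^2+\lambda\sum_jk_j\psi_j^2 .
\end{equation}
Let $R_i(\lambda)$ be the power dissipated when a unit current enters at $i$ and the share $\pi_j$ is withdrawn at each $j$. Let $R_i^0(\lambda)$ be the resistance between $i$ and the ground. The matrix of $\mathcal E$ is $\mathrm{diag}(k)(1+\lambda-P)$, and so
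\begin{equation}
R_i(\lambda)=R_i^0(\lambda)-\frac1{2E\lambda}
=\frac1{k_i}\sum_l\frac{w_l}{\lambda+1-x_l}.
\label{eq:R}
\end{equation}
In particular, $R_i$ decreases and $\lambda R_i$ increases with $\lambda$. By Thomson's principle, any trial current with the right sources bounds $R_i$ or $R_i^0$ from above. By Dirichlet's principle, $1/R_i^0$ is the minimum of $\mathcal E(\psi)$ subject to $\psi_i=1$, and for every $\psi$
\begin{equation}
R_i(\lambda)\ge 2\Big(\psi_i-\sum_j\pi_j\psi_j\Big)-\mathcal E(\psi).
\label{eq:dirichlet}
\end{equation}

Multiplying $\sum_{s=0}^{T-1}(1-s/T)x^s$ by $1/T+1-x$ gives
\begin{equation}
D_T(x)=1+\frac1T-\frac1{T^2}\sum_{s=1}^Tsx^s,
\end{equation}
which lies between $1/2$ and $3$ for $|x|\le1$. Hence
\begin{equation}
F_i+1-\pi_i=2\sum_l\frac{w_l\,D_T(x_l)}{1/T+1-x_l}.
\label{eq:exact}
\end{equation}
Writing $R_i$ for $R_i(1/T)$, we have for every network, node and $T$
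\begin{equation}
k_iR_i\le F_i+1-\pi_i\le6k_iR_i.
\label{eq:sandwich}
\end{equation}

There is also a universal lower bound, related to the one for first passage times \cite{tejedor}. The sum $\sum_{s=2}^{T-1}(1-s/T)x^s$ is nonnegative, since for $x<0$ it alternates with decreasing terms. Together with $\sum_lw_lx_l\ge-\pi_i$ this gives $F_i\ge1-3\pi_i$. From now on, statements about exponents exclude the at most five nodes with $\pi_i>1/6$. For the others $F_i\ge1/2$, so $k_iR_i/3\le F_i\le6k_iR_i$ and
\begin{equation}
\frac{\sigma_i^2}{\ev{f_i}^2}\asymp\frac{E}{WT}\,R_i .
\label{eq:relative}
\end{equation}
If $R_i\propto k_i^{-\rho}$ over a range of degrees, then $\ev{f_i}\propto k_i^{1+\mu}$ yields
\begin{equation}
\alpha=1-\frac{\rho}{2(1+\mu)}.
\label{eq:alpha}
\end{equation}
Thus \eqref{eq:ek} holds exactly when $\rho=1$. Since $k_iR_i\ge1/12$, a law $R_i\asymp k_i^{-\rho}$ that holds for arbitrarily large degrees, with constants independent of $N$ and $T$, must have $\rho\le1$.

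The value $\rho=1$ is attained on expanders. If all $x_l\le1-\xi$, then \eqref{eq:R} and \eqref{eq:sandwich} give $F_i\le6/\xi$ for every $T$. Consider preferential attachment networks in which each new node brings $m\ge2$ links, with degree exponent $\gamma\ge3$. These have such a gap $\xi=\xi(m)>0$ with probability tending to one \cite{sly}; for $\gamma=3$ see also Ref.~\cite{mps}. On these networks \eqref{eq:ek} is therefore correct.

The situation is very different when the number of independent loops, $L=E-N+1$, is small. We claim that \emph{on any connected network, and for any $T$, all but at most $4(E/T+L+2)$ nodes satisfy}
\begin{equation}
R_i\ge\frac14,\qquad\text{and hence}\qquad F_i\ge\frac{k_i}{4}-1 .
\label{eq:loops}
\end{equation}

To prove this, choose a rooted spanning tree. Delete the other $L$ links, and add a unit conductance to the ground at both ends of each. For nonnegative potentials $(\psi_j-\psi_{j'})^2\le\psi_j^2+\psi_{j'}^2$, so this cannot increase $R_i^0$. The new ground conductances $a_j$ sum to $2\lambda E+2L$. The \emph{subtree} of $j$ consists of $j$ and its descendants. Let $h_j$ be the conductance from $j$ to the ground within it. Then
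\begin{equation}
h_j=a_j+\sum_{c\text{ child of }j}\phi(h_c),\qquad \phi(h)=\frac h{1+h}.
\label{eq:rec}
\end{equation}
Summing over all nodes, and using $h-\phi(h)=h^2/(1+h)$, we get
\begin{equation}
\sum_j\frac{h_j^2}{1+h_j}\le2\lambda E+2L .
\end{equation}
So at most $4\lambda E+4L$ nodes have $h_j>1$. The route through the parent adds a conductance of at most $1$, so all other nodes have $R_i^0\ge1/2$. Now take $\lambda=\max(1/T,2/E)$. By \eqref{eq:R}, these nodes have $R_i\ge R_i(\lambda)\ge1/2-1/4$, which proves the claim.

In the other direction, send the current along shortest paths. By convexity $R_i\le\ell_i$, where $\ell_i$ is the $\pi$-averaged distance from $i$. Suppose now that $E=O(N)$, that $\ell_i=O(\ln N)$, and that of order $Nk^{1-\gamma}$ nodes have degree between $k$ and $2k$. The exceptions to \eqref{eq:loops} are a vanishing fraction of this class whenever
\begin{equation}
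k^{\gamma-1}\ll\min\Big(T,\frac N{L+1}\Big).
\label{eq:range}
\end{equation}
For the remaining nodes, \eqref{eq:relative} places $\sigma_i/\ev{f_i}$ between two degree independent bounds whose ratio is $O(\sqrt{\ln N})$. Up to this factor, $\alpha=1$ \emph{for every $\mu$, although $W$ is constant}. No assumption about degree correlations or the growth rule is needed.

Intermediate exponents occur on hierarchical networks of the flower type \cite{flowers}, whose first passage times were studied in Refs.~\cite{tejedor,hlk}. Start from one link. In each of $n$ generations, add $r\ge1$ paths of $v\ge2$ links in parallel with every link. Each generation multiplies the number of links by $z=1+rv$ and conductances by $c=1+r/v$. A node born in generation $g\ge1$ ends with degree $2(1+r)^{n-g}$. Each link present in that generation becomes a block of resistance $c^{g-n}$.

Let $e_n^2$ be the least power needed to spread a unit current from an original node according to $\pi$. We may first feed the $z$ top-level blocks and then spread the current inside each. This gives $e_n\le(vc^{1-n})^{1/2}+z^{-1/2}e_{n-1}$, and $e_n^2=O(c^{-n})$ because $z>c$. A node of generation $g$ is within resistance $v\sum_{g'\le g}c^{g'-n}$ of an original node, so $R_i=O(c^{g-n})$.

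Conversely, take the harmonic potential that is $1$ at $i$ and $0$ at the other nodes present in generation $g$. It is supported on two blocks, which contain at most $2/3$ of the links. For $T\ge E$ it has $\mathcal E\le6c^{n-g}$, and optimizing its amplitude in \eqref{eq:dirichlet} gives $R_i\ge c^{g-n}/54$. Therefore
\begin{equation}
\rho=\frac{\ln(1+r/v)}{\ln(1+r)}.
\end{equation}
These values are dense in $(0,1)$. Even at $\mu=0$, the possible exponents $\alpha$ are thus dense in $(1/2,1)$.

We now turn to preferential attachment with $m=1$ \cite{pa}, where a much sharper solution is possible. Label the nodes in order of arrival, with node $1$ as the root. Each new node chooses a parent with probability proportional to $\gamma-2$ plus the number of children of that parent. The Barab\'asi-Albert tree corresponds to $\gamma=3$. Put
\begin{equation}
\beta=\frac1{\gamma-1},\quad n_0=\max\Big(1,\frac NT\Big),\quad \Lambda=\ln\frac i{n_0}.
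\end{equation}
Let $N$ and $T$ tend to infinity in any manner, and let $i=i(N)$ be any label. We write $\E$ for the average over trees, $O_P$ for bounds in probability, and $\simeq$ if a ratio tends to $1$ in probability. We will prove that
\begin{align}
F_i&\simeq2(1-\beta)\,k_i\Lambda &&\text{if } i/n_0\to\infty,\label{eq:small}\\
F_i&\simeq A\,T^{\beta} &&\text{if } i/n_0\to0.\label{eq:hub}
\end{align}
The constant $A$ depends only on $\gamma$. It is determined by \eqref{eq:B} below and satisfies
\begin{equation}
1\le 2^{\beta-1}\,\Gamma(1+\beta)\Gamma(2+\beta)\,A\le(2-\beta)^{1-\beta}.
\label{eq:Abounds}
\end{equation}

The degree $k_i$ is of order $(N/i)^\beta$ in probability, so $\Lambda=\ln[\min(T,N)/k_i^{\gamma-1}]+O_P(1)$. For the Barab\'asi-Albert tree with $T\le N$, the result therefore reads $F_i\simeq k_i\ln(T/k_i^2)$ for $k_i\ll\sqrt T$, and $F_i\simeq A\sqrt T$ with $1.20<A<1.48$ for $k_i\gg\sqrt T$. Below the crossover $\alpha=1$, up to the logarithm. Above it the exponent \eqref{eq:ek} returns, but the variance exceeds the Poisson value by the diverging factor $AT^\beta$. For $T\ge N$ this second regime is absent. Equation \eqref{eq:hub} also shows that the dependence of \eqref{eq:range} on $T$ is optimal for every $\gamma$.

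The first step of the proof converts resistances into variances. Suppose that for some $0\le\eta<1$ and every fixed $s>0$ we have $R_i(s/T)/R_i(1/T)\simeq s^{-\eta}$. Then
\begin{equation}
F_i+1-\pi_i\simeq\frac{2k_iR_i}{\Gamma(2+\eta)}.
\label{eq:tauber}
\end{equation}
Indeed, let $\omega$ be the probability measure with masses proportional to $w_l/(1/T+1-x_l)$ at the points $u_l=T(1-x_l)$. The hypothesis says that $\int(1+u)(s+u)^{-1}d\omega\to s^{-\eta}$. By partial fractions and the Stone-Weierstrass theorem, these integrands span a dense subspace of $C[0,\infty]$. Hence $\omega$ converges weakly, in probability, to the measure with density $\sin(\pi\eta)u^{-\eta}/[\pi(1+u)]$. For $\eta=0$ the limit is a unit mass at infinity. Moreover,
\begin{equation}
D_T(1-u/T)\to1-\int_0^1ye^{-uy}dy
\label{eq:Dlimit}
\end{equation}
uniformly on $0\le u\le2T$. For bounded $u$ this is a Riemann sum, and for large $u$ we use $|T^{-2}\sum_{s\le T} sx^s|\le2/u^2+1/u$. The right side of \eqref{eq:Dlimit} equals $(1+u)\int_0^1(1-y)e^{-uy}dy$, and its integral against the limit measure is $1/\Gamma(2+\eta)$. Equation \eqref{eq:tauber} now follows from \eqref{eq:exact}. It remains to find $R_i(\lambda)$ for $\lambda=s/T$.

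We need some standard properties of the tree. Let $n_j$ be the size of the subtree of $j$. Its attachment weight is $(n_j-\beta)/\beta$, so it grows as a P\'olya urn. For $j\ge2$ there is thus a variable $Y_j$ with law $\mathrm{Beta}(1-\beta,j-1)$, given which each later node joins the subtree independently with probability $Y_j$. Given which nodes join it, the subtree is again a tree of the same model.

For $j<i$, let $\chi_j$ indicate that $j$ is an ancestor of $i$. These indicators are independent, with means $(1-\beta)/(j-\beta)$ \cite{dobrow}. This is because $j_1<j_2<\dots$ are all ancestors precisely when each of them, and finally $i$, joins the subtree of the preceding one, and each of these urns starts afresh. The binomial law of $n_j-1$ given $Y_j$ yields
\begin{equation}
\E n_j^2\le\frac{CN^2}{j^2},\quad
\E\chi_jn_j\le\frac{CN}{j^2},\quad
\E\frac{\chi_j}{n_j}\le\frac1{N-j},
\label{eq:moments}
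\end{equation}
where $C$ depends only on $\gamma$. The last bound uses $\E(\chi_j|n_j)=(n_j-1)/(N-j)$. We will also use
\begin{equation}
Q=\sum_{j\ge2}\Big(\frac{2n_j-1}{2N-1}\Big)^2 .
\end{equation}
By \eqref{eq:moments}, $\E Q$ is bounded. By dominated convergence it tends to $\sum_{j\ge2}\E Y_j^2=1-\beta$. Let $Q_j$ be the same quantity computed for the subtree of $j$. Conditioning on the members of that subtree gives $\E\chi_jQ_j=O(1/j)$.

Consider first $i/n_0\to\infty$. Send a unit current from $i$ to an ancestor $j$, and then to the ground through the nodes of its subtree, in proportion to their degrees. These degrees sum to $2n_j-1$. No link carries more than unit current, so
\begin{equation}
R_i(\lambda)\le d(i,j)+Q_j+\frac1{\lambda n_j},
\end{equation}
where $d$ is the distance. If $j$ is the root, we withdraw the current according to $\pi$ instead and obtain $d(i,1)+4Q$.

With probability tending to one there is an ancestor with label in $(n_0/\Lambda,n_0]$. Indeed, this interval either contains the root, or contains a diverging mean number of ancestors. The terms $\chi_jQ_j$ in the interval have total mean $O(\ln\Lambda)$. By \eqref{eq:moments}, the terms $\chi_j/(\lambda n_j)$ with $j\ge2$ have total mean $O(1)$. Finally, $d(i,j)$ is at most the number of ancestors with label above $n_0/\Lambda$. This number has mean $(1-\beta)\Lambda+O(\ln\Lambda)$ and variance $O(\Lambda)$. Hence $R_i(\lambda)\le(1-\beta)\Lambda+O_P(\sqrt\Lambda)$.

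For the lower bound, let $S$ be the set of ancestors with label above $n_0\Lambda$. Again $|S|=(1-\beta)\Lambda+O_P(\sqrt\Lambda)$. Let $\psi$ be the sum of the indicator functions of their subtrees. Then $\psi_i=\max\psi=|S|$, and the links dissipate $|S|$. By \eqref{eq:moments}, $U=\sum_jk_j\psi_j=\sum_{j\in S}(2n_j-1)$ has mean $O(N/(n_0\Lambda))$. Equation \eqref{eq:dirichlet} gives
\begin{equation}
R_i(\lambda)\ge|S|-\frac UE-\lambda|S|U=|S|-O_P(1).
\end{equation}
Thus $R_i(s/T)\simeq(1-\beta)\Lambda$ for every $s$, and \eqref{eq:tauber} with $\eta=0$ proves \eqref{eq:small}.

For the hubs we first study a single branch. Let $h(n)$ be the conductance \eqref{eq:rec} of a subtree with $n$ nodes, with $a_j=\lambda k_j$. Label its nodes $1,\dots,n$ in order of arrival, and let $n\to\infty$ with $\lambda n\to x>0$. The total ground conductance in the subtree of $j$ is $\kappa_j=\lambda(2n_j-1)$. It tends to $2xY_j$, where $Y_1=1$.

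Short-circuit the links that join the nodes $j>J$ to their parents. The resulting conductance $h^{(J)}$ is a continuous function of $\kappa_1,\dots,\kappa_J$, so it converges. In \eqref{eq:rec}, a short circuit replaces $\phi(h_j)$ by $h_j$. Now $0\le\phi'\le1$ and $h_j-\phi(h_j)\le h_j^2\le\kappa_j^2$. Induction from the leaves therefore gives
\begin{equation}
0\le h^{(J)}-h(n)\le\sum_{j>J}\kappa_j^2 .
\end{equation}
By \eqref{eq:moments}, the right side has mean $O(x^2/J)$. Consequently $h(n)$ converges in probability to $H(x)=\lim_J\lim_nh^{(J)}$.

Next we embed the growth in continuous time \cite{pittel}, each node producing children at a rate equal to its attachment weight. A subtree of age $u$ then has size $n$ with the negative binomial probability
\begin{equation}
\frac{\Gamma(n-\beta)}{\Gamma(1-\beta)(n-1)!}\,q^{1-\beta}(1-q)^{n-1},\quad q=e^{-u/\beta}.
\end{equation}
Averaging with the weight $e^{-u}du$ gives the probabilities $p_n=\beta\Gamma(n-\beta)/[\Gamma(1-\beta)n!]$, which behave as $\beta n^{-1-\beta}/\Gamma(1-\beta)$. Since $\phi(h(n))\le\min(1,2\lambda n)$, dominated convergence shows that $\lambda^{-\beta}\sum_np_n\E\phi(h(n))$ tends, as $\lambda\to0$, to
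\begin{equation}
B=\frac\beta{\Gamma(1-\beta)}\int_0^\infty\E\phi(H(x))\,\frac{dx}{x^{1+\beta}}.
\label{eq:B}
\end{equation}
We will find $A=2/[B\,\Gamma(2+\beta)]$.

To bound $B$, note that $h(n)\le\kappa_1$. Spreading the current in proportion to the degrees gives $1/h(n)\le Q+1/\kappa_1$. As $\phi(h)=1/(1+1/h)$ and $\E Q\to1-\beta$, Jensen's inequality yields
\begin{equation}
\frac1{2-\beta+1/(2x)}\le\E\phi(H(x))\le\frac1{1+1/(2x)}.
\end{equation}
Integration gives $(2-\beta)^{\beta-1}\le B/[2^\beta\Gamma(1+\beta)]\le1$, which is \eqref{eq:Abounds}.

Now observe node $i$ at a deterministic age $t$. The births of its children form a mixed Poisson process \cite{kendall}. Given a Gamma variable $Z$ of shape $\gamma-2$, their ages $u\in[0,t]$ are Poisson points of intensity $Ze^{t-u}$, and their subtrees evolve independently. Given $Z$, the sum over the children in \eqref{eq:rec} therefore has mean
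\begin{equation}
Ze^t\big[B\lambda^\beta(1+o(1))+O(e^{-t})\big].
\end{equation}
Its variance is no larger than its mean, because $\phi\le1$. Suppose that $e^t\lambda^\beta\to\infty$. Then the sum is concentrated, $k_i\simeq Ze^t$, and the term $\lambda k_i$ is negligible. Hence
\begin{equation}
h_i\simeq B\lambda^\beta k_i\to\infty .
\label{eq:hi}
\end{equation}

The actual age of $i$ when the tree reaches size $N$ is a sum of independent exponential times with means $\beta/(n-\beta)$, $i\le n<N$. It equals $\beta\ln(N/i)+O_P(1)$. This gives the order of $k_i$ quoted above, and it shows that $i/n_0\to0$ corresponds to $e^t\lambda^\beta\to\infty$. The age is not independent of the subtree, but $h_i$ and $k_i$ both increase with it. We apply \eqref{eq:hi} on a finite grid of spacing $\epsilon$ around $\beta\ln(N/i)$, which covers the actual age with probability at least $1-\epsilon$. This determines $h_i/k_i$ up to a factor $e^{\pm\epsilon}$. Letting $\epsilon\to0$ proves \eqref{eq:hi} at the actual age.

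Finally, $h_i\le1/R_i^0\le h_i+1$. The subtracted term in \eqref{eq:R} is negligible, since $h_i/(2E\lambda)=O_P[(\lambda N/i)^{\beta-1}/i]$. So $k_iR_i(s/T)\simeq(T/s)^\beta/B$, and \eqref{eq:tauber} with $\eta=\beta$ proves \eqref{eq:hub}.

At the crossover itself, $i\asymp N/T$, we obtain the order of magnitude only. We have $R_i(K/T)\le R_i\le KR_i(K/T)$, and the hub estimate applies to $R_i(K/T)$ when $K$ diverges, however slowly. Hence $F_i$ is of order $T^\beta$ in probability.

These conclusions survive noise in the impacts. Let each visit contribute $V_iX$, where the factors $X$ are independent with mean $1$ and finite variance $\sigma_X^2$. We may include an external drive at the same time, by letting $W$ vary from day to day with standard deviation $\Delta W$. Conditioning on $N_i$ and then on $W$ gives the exact law
\begin{equation}
\frac{\sigma_i^2}{\ev{f_i}^2}=\frac{F_i+\sigma_X^2}{\ev{N_i}}+\Big(\frac{\Delta W}{\ev W}\Big)^2 .
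\label{eq:drive}
\end{equation}
Setting $F_i=1$ recovers the earlier laws \cite{ek,meloni,zhou}. Since $F_i\ge1/2$, the impact noise changes only the constants in \eqref{eq:relative}. A dominant drive gives $\alpha=1$, as before. When loops are scarce, however, the first term is also nearly independent of the degree. By \eqref{eq:loops}, at non-exceptional nodes of large degree it is at least about $E/(2\ev WT)$. A fit of the flux-fluctuation law would attribute this to a drive that does not exist.

This changes what can be learned from a measured exponent. If $\mu\ge0$ and $\rho\le1$, an internal exponent $\alpha=1/2$ still implies homogeneous impacts, and it now implies $\rho=1$ as well. A larger value can be due to the wiring alone. On a tree-like network, $\alpha=1$ indicates neither a drive nor a particular impact. The mechanisms can nevertheless be separated. A drive makes the total count $\sum_iN_i=WT$ fluctuate, whereas returns do not. With $W$ held fixed, the visit counts give $\rho$ through $F_i$, and the mean impacts give $\mu$.

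A further signature is the dependence on the window. By \eqref{eq:hub}, the hubs of a preferential attachment tree have $\sigma_i\propto T^{(1+\beta)/2}$, which is $T^{3/4}$ for $\gamma=3$. On an expander every node has $\sigma_i\asymp T^{1/2}$. We have not found $A$ in closed form, and for networks with a small positive density of loops we have only the bound \eqref{eq:loops}. It suggests that the loop density $L/N$ limits the returns in the same way as $1/T$. A matching upper bound for such networks remains to be proved.

\end{document}
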